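\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\cx}{{\mathbb C}}
\newcommand{\oP}{{\mathbb P}}
\newcommand{\oR}{{\mathbb R}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\git}{/\!\!/}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Transverse Hilbert schemes on gravitational instantons]{Transverse Hilbert schemes of points on ALE and ALF gravitational instantons}
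\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which ALE and ALF gravitational instantons, and for which $m$, the fibrewise transverse Hilbert scheme of $m$ points of the twistor space yields a complete hyperk\"ahler metric. For ALF spaces it always does. This answers a question of Bielawski, who treated the Taub-NUT metric and the types $D_0$, $D_1$, $D_2$. For ALE spaces it does so exactly when $2m\leq k+1$ in type $A_{k-1}$, $2m\leq k-1$ in type $D_k$, and $m\leq 2$ in types $E_6$, $E_7$, $E_8$. Outside this range there are no twistor lines.
\end{abstract}

\maketitle

Let $X$ be a holomorphic symplectic surface and $\pi$ a holomorphic function on it. The subschemes of length $m$ which $\pi$ embeds in $\cx$ form an open subset $X^{[m]}_\pi$ of the Hilbert scheme of points, called the {\em transverse Hilbert scheme}. If $X$ is hyperk\"ahler and $\pi$ extends to a map from its twistor space to some $\sO(d)$, then one can follow Atiyah and Hitchin \cite[Ch.~6]{AH} and take the transverse Hilbert scheme of every fibre. The result has the formal properties of a twistor space. It need not contain twistor lines, and if it does, there is no evident reason for the metric to be definite or complete (cf.\ \cite{B3}).

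The following cases have been studied:
\begin{itemize}
\item $S^1\times\oR^3$ gives the moduli spaces of $SU(2)$-monopoles \cite{AH};
\item Bielawski \cite{B2} obtained complete metrics from the Taub-NUT space and, by means of regular Slodowy slices to sums of two adjoint orbits, from the ALF spaces of types $D_0$, $D_1$, $D_2$; he also showed that flat $\cx^2$ gives no twistor lines;
\item the multi-Taub-NUT spaces lead to singular monopoles and bow varieties \cite{CK,Ch,NT,BF};
\item for ALE spaces of types $A$ and $D$, and $m$ small compared with the rank, the complex manifolds $X^{[m]}_\pi$ are slices to adjoint orbits \cite{SS,Ma,Ja}. For $m=2$, and in all types, Yamagishi \cite{Ya} has matched the singularities of the Hilbert square of $\cx^2/\Gamma$ with those of Slodowy slices.
\end{itemize}
In \cite{B2} Bielawski asked whether every ALF gravitational instanton produces complete metrics. He also suggested that the identifications in the last item should extend to the twistor spaces. Bielawski and Foscolo \cite{BF} have since placed such questions in a general conjecture about metrics on Coulomb branches, and have verified it in several cases.

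Here we settle the matter for all ALE and ALF gravitational instantons (Theorem \ref{main}). Every ALF space gives a complete hyperk\"ahler metric, for every $m$. An ALE space gives one if and only if
$$ 2m\leq k+1\quad (A_{k-1}),\qquad 2m\leq k-1\quad (D_k),\qquad m\leq 2\quad (E_6,E_7,E_8),$$
and otherwise there are no twistor lines. As is customary for these spaces, we work with the affine model of the twistor space, which differs from the true one in finitely many fibres. For even $m$ in types $A$ and $E_6$ we compose the induced real structure with an involution.

As far as we know, the new parts are the ALF spaces of type $D_k$ with $k\geq 3$, the identification of the twistor spaces in the ALE case, and the exact range of $m$. The types $D_0$ and $D_1$ are quoted from \cite{B2}. The ALF spaces of type $A$ are essentially known, and we include a short proof which also exhibits the involution. We do not study the asymptotic geometry of the metrics.

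For an ALF space of type $D_k$ we replace the two orbits of \cite{B2} by a quiver variety of type $D_k$ and take the regular slice. For $m=1$ a quotient of this kind is due to Dancer \cite{Da}, and such forked quivers are familiar from brane constructions \cite{Ka}. For ALE spaces we give one argument for all types. In the above range the transverse Hilbert schemes contract under $\cx^\ast$ onto a point, which corresponds to a quotient of $\cx[u_1,u_2]$ by two forms of equal degree. We use the quiver description of Hilbert schemes of Kleinian singularities (cf.\ \cite{CGGS}) and the \'etale local description of quiver varieties (cf.\ \cite{N1,CB2}) at this point. As for Slodowy slices, the contraction makes the local description global.

Section \ref{models} describes the twistor spaces and states the theorem. Section \ref{slices} collects what we need about regular slices, and section \ref{ALF} treats the ALF spaces. The remaining three sections concern ALE spaces: first the obstruction, then the complex structures, and finally the metrics.

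\section{Twistor spaces and transverse Hilbert schemes\label{models}}

We cover $\oP^1$ by the charts $\zeta$ and $\tilde\zeta=1/\zeta$, and mark coordinates over the second chart with a tilde. A real structure $\sigma$ maps the fibre over $\zeta$ to the fibre over $\tilde\zeta=-\bar\zeta$. {\em We always write the argument of $\sigma$ in the first chart and its value in the second.} For example, the flat space of pairs of linear maps $a:V'\to V$, $b:V\to V'$ between Hermitian vector spaces has the twistor space
\begin{equation} (\tilde a,\tilde b)=\zeta^{-1}(a,b),\qquad \omega=\tr da\wedge db,\qquad \sigma(a,b)=(b^\ast,-a^\ast).\label{flat}\end{equation}
A section of $\sO(2)$ is real if it is invariant under $\sigma(\eta)=-\bar\eta$.

The ALE and ALF gravitational instantons are classified in \cite{Kr1,Kr2,Mi,CC}. The twistor space of each is obtained by resolving finitely many fibres in one of the following families $Z\to\oP^1$ of affine surfaces. For the ALF spaces see \cite{CK,CH} and \cite[\S2]{CC}; we have rescaled $x$, $y$ and $\omega$ by constants. In every case $\pi=z$.

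\medskip

{\bf ALF spaces of type $A_{k-1}$, $k\geq 0$.} Let $c>0$ and let $p_1,\dots,p_k$ be distinct real sections of $\sO(2)$. Then $Z$ is given by $xy=\prod(z-p_i)$, with
\begin{equation}\begin{gathered} \tilde z=\zeta^{-2}z,\qquad \tilde x=\zeta^{-k}e^{2cz/\zeta}x,\qquad \tilde y=\zeta^{-k}e^{-2cz/\zeta}y,\\
\omega=d\log x\wedge dz,\qquad \sigma(x,y,z)=(\bar y,(-1)^k\bar x,-\bar z).\end{gathered}\label{Amodel}\end{equation}
We call $\zeta$ {\em regular} if the $p_i(\zeta)$ are distinct.

\medskip

{\bf ALF spaces of type $D_k$, $k\geq 0$.} Now assume $p_i\neq\pm p_j$ for $i\neq j$, and put $P=\prod p_i$. Then $Z$ is given by
\begin{equation} x^2-zy^2-2Py=F(z),\qquad F(z)=\frac{1}{z}\Bigl(P^2-\prod_{i=1}^k(p_i^2-z)\Bigr).\label{Deq}\end{equation}
In terms of $\eta=\sqrt z$ and $s=P+\eta x+\eta^2y$ we have
\begin{equation}\begin{gathered} \tilde\eta=\zeta^{-2}\eta,\qquad \tilde s=\zeta^{-2k}e^{2c\eta/\zeta}s,\\
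\omega=d\log s\wedge d\eta,\qquad \sigma(x,y,z)=\bigl((-1)^k\bar x,(-1)^k\bar y,\bar z\bigr).\end{gathered}\label{Dmodel}\end{equation}
We call $\zeta$ regular if $p_i(\zeta)\neq\pm p_j(\zeta)$ for $i\neq j$.

\medskip

{\bf ALE spaces.} Let $\Gamma\subset SU(2)$ be finite, let $e\in\cx\Gamma$ be the averaging idempotent, and let $\ft$ be the space of central elements $\lambda\in\cx\Gamma$ in which the identity has coefficient $0$. The McKay correspondence identifies $\ft$ with a Cartan subalgebra of type $A$, $D$ or $E$. We call $\lambda$ regular if it lies on no root hyperplane. Consider the algebras
$$ \sA=\bigl(\cx[\ft]\langle u_1,u_2\rangle\rtimes\Gamma\bigr)/(u_1u_2-u_2u_1-\lambda),\qquad \sB=e\sA e,$$
graded so that the $u_a$ have weight $1$ and $\lambda$ has weight $2$. Write $\sA_\lambda,\sB_\lambda$ for their specialisations. We use the following results of \cite{CBH}. The algebra $\sB$ is commutative and $\sB_0=\cx[u_1,u_2]^\Gamma$. The surface $X_\lambda=\Spec\sB_\lambda$ is the affine quotient of the space of $\sA_\lambda$-module structures on the regular representation of $\Gamma$. For regular $\lambda$ it is smooth, and $V\mapsto V^\Gamma$ is an equivalence between $\sA_\lambda$-modules and $\sB_\lambda$-modules.

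An ALE space is determined by a real section $\lambda(\zeta)$ of $\ft\otimes\sO(2)$ which is regular for generic $\zeta$, and we call such $\zeta$ regular. The fibres of $Z$ are the $X_{\lambda(\zeta)}$, and a function of weight $l$ has transition function $\zeta^{-l}$. If $B_a$ denotes the action of $u_a$, then $\omega=\tr dB_1\wedge dB_2$ and $\sigma(B_1,B_2)=(B_2^\ast,-B_1^\ast)$.

Symmetrise the three standard generators of $\cx[u_1,u_2]^\Gamma$ to obtain noncommutative polynomials $\hat x,\hat y,\hat z$. Their images $x,y,z$ generate $\sB$ over $\cx[\ft]$. The weights $d$ of $z$ and $d'$ of $y$ are as follows, and the weight of $x$ is at least $d'$.
$$\begin{array}{c|ccccc} & A_{k-1} & D_k & E_6 & E_7 & E_8\\ \hline (d,d') & (2,k) & (4,2k-4) & (6,8) & (8,12) & (12,20)\end{array}$$

\medskip

The transverse Hilbert scheme of a surface $f(x,y,z)=0$ consists of a monic polynomial $q(z)$ of degree $m$ and polynomials $x(z),y(z)$ of degree less than $m$ with
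$$ f(x(z),y(z),z)\equiv 0 \pmod{q(z)}$$
(see \cite[\S5]{B2}). Reading the above formulae in $\cx[z]/(q)$, we obtain a space $Z^{[m]}_\pi\to\oP^1$ with a real structure, again denoted by $\sigma$. Its fibre over a regular $\zeta$ is Zariski open in the Hilbert scheme of a smooth connected surface. It is therefore smooth and irreducible of dimension $2m$. It carries a symplectic form, equal on reduced subschemes to the sum of $m$ copies of $\omega$.

A {\em modification} of $Z^{[m]}_\pi$ is a holomorphic submersion $Z'\to\oP^1$ together with a holomorphic map $\Phi:Z'\to Z^{[m]}_\pi$ over $\oP^1$ which is biholomorphic on every regular fibre. One example is the fibrewise transverse Hilbert scheme of the true twistor space. We say that a hyperk\"ahler manifold $M$ {\em realises} $Z^{[m]}_\pi$ if its twistor space $Z_M$ is a modification for which $\Phi$ preserves the symplectic forms of the regular fibres.

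\begin{theorem} Let $X$ be an ALE or ALF gravitational instanton and let $m\geq1$.
\begin{itemize}
\item[(i)] If $X$ is ALF, then $Z^{[m]}_\pi$ is realised by a complete hyperk\"ahler manifold $M$.
\item[(ii)] The same is true if $X$ is ALE and $d(m-1)<d'$.
\item[(iii)] If $X$ is ALE and $d(m-1)\geq d'$, then no modification of $Z^{[m]}_\pi$ has a section with normal bundle $\sO(1)^{\oplus 2m}$. In particular, no hyperk\"ahler manifold realises $Z^{[m]}_\pi$.
\end{itemize}
In (i) and (ii) the real structure of $Z_M$ corresponds to $\sigma$, unless $m$ is even and $X$ is of type $A$ or $E_6$. In those cases it corresponds to $\sigma$ after composition with a triholomorphic involution of $M$.\label{main}
\end{theorem}

By the table, $d(m-1)<d'$ is the condition displayed in the introduction.

\section{Regular slices to quiver varieties\label{slices}}

Let $N_n$ be the moduli space of $\mathfrak u(n)$-valued solutions to Nahm's equations on $(0,c]$ with a simple pole at $0$ whose residues define the irreducible representation of $\mathfrak{su}(2)$. It is a complete hyperk\"ahler manifold with a free tri-Hamiltonian action of $U(n)$; see \cite{B1} and \cite[Theorem 1.1]{B2}. Each of its complex structures is the product of $GL(n,\cx)$ with the set of companion matrices.

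We regard this product as the set of pairs $(\beta,v)$, where $\beta$ is a matrix and $v$ is a cyclic vector for $\beta$. The group element is $g=(v,\beta v,\dots,\beta^{n-1}v)$, the companion matrix is $g^{-1}\beta g$, and the complex moment map is $\beta$. The twistor space (cf.\ \cite{B1} and \cite[\S1]{B2}) is then given by
\begin{equation} \tilde\beta=\zeta^{-2}\beta,\qquad \tilde v=\zeta^{n-1}e^{-c\beta/\zeta}v,\qquad \omega=d\tr(\beta\, dg\,g^{-1}).\label{Nn}\end{equation}
Let $w$ be the covector determined by $w\beta^lv=0$ for $l<n-1$ and $w\beta^{n-1}v=1$.

\begin{lemma} (i) The real structure is $\sigma(\beta,v)=(-\beta^\ast,\epsilon w^\ast)$ for a constant $\epsilon\neq0$.

(ii) On the submanifold where $\beta=\diag(z_1,\dots,z_n)$ we have
$$\omega=\sum dz_l\wedge d\log v_l+\Omega,$$
where $\Omega$ is a $2$-form in the $z_l$ alone, which is invariant under permutations and changes sign under $z\mapsto -z$.\label{Nlemma}
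\end{lemma}
\begin{proof} (i) Write Nahm's equations as $\dot\beta=[\alpha,\beta]$, where $\alpha=\alpha_0-\beta_0^\ast\zeta$ and $\beta=\beta_0+(\alpha_0+\alpha_0^\ast)\zeta-\beta_0^\ast\zeta^2$. The residue of $\alpha_0$ is $\diag(\frac{n-1}2,\dots,\frac{1-n}2)$, and that of $\beta_0$ is subdiagonal. In the second chart $\tilde\beta=\beta/\zeta^2$ and $\tilde\alpha=\alpha-\beta/\zeta$. At $\tilde\zeta=-\bar\zeta$ these are equal to $-\beta^\ast$ and $-\alpha^\ast$.

The vector $v$ is the value at $t=c$ of the solution of $\dot v=\alpha v$ with $v\sim t^{(n-1)/2}e_1$ at $0$. Up to a fixed constant, $\tilde v$ is obtained in the same way from $\tilde\alpha$ and $e_n$. Let $w'$ be the solution of $\dot w'=-w'\alpha$ with $w'\sim t^{(n-1)/2}e_n^T$. Then $w'\beta^lv$ is independent of $t$. Letting $t\to0$, we see that it vanishes for $l<n-1$, and that for $l=n-1$ it is a nonzero constant determined by the residue of $\beta_0$. Hence $w'(c)$ is a fixed multiple of $w$. Finally, $w'^\ast$ satisfies the equation and the boundary condition which define $\tilde v$ at $\tilde\zeta=-\bar\zeta$.

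(ii) Here $g=\diag(v_l)\mathsf V$, where $\mathsf V=(z_l^{j-1})$ is the Vandermonde matrix, and so $\Omega=d\tr(\beta\, d\mathsf V\,\mathsf V^{-1})$. Permuting the $z_l$ permutes the rows of $\mathsf V$. The map $z\mapsto-z$ changes the sign of $\beta$ and multiplies $\mathsf V$ on the right by a constant matrix.
\end{proof}

Let $\mathbf V$ be the flat space of framed representations of a doubled Dynkin quiver. Let $H$ and $G$ be the products of the unitary groups at the Dynkin vertices and at the framing vertices, and let $N$ be the product of the $N_n$ belonging to the framing vertices. Choose a central level $\lambda(\zeta)$ for the moment map of $H$. Call $\zeta$ regular if $\lambda(\zeta)$ lies on no root hyperplane, and assume that a generic $\zeta$ is regular. For regular $\zeta$, the group $H^\cx$ acts freely, and hence with closed orbits, on the complex level set in $\mathbf V$ \cite{N1,CB1}. Therefore \cite[Theorem 1.1 and Proposition 1.3]{B2} give:

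\begin{proposition} The hyperk\"ahler quotient $M$ of $\mathbf V\times N$ by $H\times G$ is smooth and complete. For regular $\zeta$, the natural map from the fibre of $Z_M$ over $\zeta$ to the complex-symplectic quotient by $H^\cx\times G^\cx$ is an isomorphism.\hfill$\Box$\label{quot}
\end{proposition}

Invariant holomorphic functions on the complex level set in the twistor space of $\mathbf V\times N$ descend to holomorphic functions on $Z_M$, also over the nonregular $\zeta$ \cite{HKLR}. This is how we shall define $\Phi$.

The cyclic vectors provide bases of the framing spaces. By \cite{LP}, the coordinate ring of a regular fibre of $Z_M$ is generated by the traces of closed paths and the matrix entries, in these bases, of paths between framing vertices. To prove that $\Phi$ is a symplectic isomorphism on such a fibre, it is enough to check two things:
\begin{itemize}
\item[(a)] these generators are polynomials in the coefficients of $q(z),x(z),y(z)$;
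\item[(b)] some holomorphic family of points of the fibre is mapped onto an open set by $\Phi$, and the two symplectic forms agree on this family.
\end{itemize}
Indeed, (a) says that $\Phi$ is a closed embedding. The target is smooth and irreducible, so (b) makes $\Phi$ an isomorphism, and the forms then agree everywhere.

\section{The ALF spaces\label{ALF}}

\subsection{Type $D_k$}
For $k=0,1$, Theorem \ref{main}(i) is proved in \cite[\S7]{B2}. Let $k\geq2$. Take Hermitian spaces $V_0,\dots,V_{k-2}$ of dimension $2m$ and $V_\pm$ of dimension $m$. Let $\mathbf V$ consist of maps
$$a_i:V_i\to V_{i-1}\quad(1\leq i\leq k-2),\qquad a_\pm:V_\pm\to V_{k-2},$$
and maps $b_i,b_\pm$ in the opposite directions. This is the $D_k$ quiver with framing $V_0$, and $N=N_{2m}$.

Put $\mu_\pm=(\pm p_k-p_{k-1})/2$ and $A_\pm=a_\pm b_\pm-\mu_\pm$. We choose the levels so that the complex moment map equations read
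\begin{equation}\begin{gathered} S_0=\beta,\qquad S_{i-1}=a_ib_i+p_i,\qquad S_i=b_ia_i+p_i\quad(1\leq i\leq k-2),\\ S_{k-2}=A_++A_-,\qquad b_\pm a_\pm=2\mu_\pm,\end{gathered}\label{Dmm}\end{equation}
with auxiliary endomorphisms $S_i$ of $V_i$. Up to a common sign, the levels at the Dynkin vertices are the simple roots $p_i-p_{i+1}$ and $p_{k-1}+p_k$. Thus the two notions of a regular $\zeta$ agree. Let $M$ be the complete manifold of Proposition \ref{quot}. For $k=2$ it is the slice to the sum of two orbits considered in \cite{B2}.

Let $P_i$ and $F_i$ be defined like $P$ and $F$ in \eqref{Deq}, but using only $p_{i+1},\dots,p_k$. Then $P_{i-1}=p_iP_i$ and $F_{i-1}=P_i^2+(p_i^2-z)F_i$. Define endomorphisms $U_i$ of $V_i$ by
\begin{equation} U_{k-2}=A_+-A_-,\qquad U_{i-1}=-a_iU_ib_i-P_i.\label{U}\end{equation}

\begin{lemma} The $S_i$ have a common characteristic polynomial of the form $q(\eta^2)$, and
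\begin{equation} S_iU_i+U_iS_i=-2P_i,\qquad U_i^2=F_i(S_i^2).\label{SU}\end{equation}
\end{lemma}
\begin{proof} The last equation in \eqref{Dmm} gives $A_\pm^2=\mu_\pm^2$ and $\tr A_\pm=0$. A cyclic word in $A_+,A_-$ of odd length greater than $1$ has two equal adjacent letters. By induction, every word of odd length is traceless. Hence the odd powers of $S_{k-2}$ are traceless, and its characteristic polynomial is even. The other $S_i$ have the same one, since $a_ib_i$ and $b_ia_i$ do.

For $i=k-2$, the relations \eqref{SU} follow from $\mu_+^2-\mu_-^2=-p_{k-1}p_k$ and $2\mu_+^2+2\mu_-^2=p_{k-1}^2+p_k^2$. Assume them for $i$. Since $S_{i-1}a_i=a_iS_i$ and $b_iS_{i-1}=S_ib_i$,
$$ S_{i-1}U_{i-1}+U_{i-1}S_{i-1}=2P_i(S_{i-1}-p_i)-2P_iS_{i-1}=-2P_{i-1}.$$
Moreover $U_i(S_i-p_i)U_i=-(S_i+p_i)F_i(S_i^2)-2P_iU_i$, and so
\begin{align*} U_{i-1}^2&=a_iU_i(S_i-p_i)U_ib_i+2P_ia_iU_ib_i+P_i^2\\ &=(p_i^2-S_{i-1}^2)F_i(S_{i-1}^2)+P_i^2=F_{i-1}(S_{i-1}^2).\qedhere\end{align*}
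\end{proof}

Write $S=S_0$ and $U=U_0$. As $v$ is cyclic for $S$, there are unique polynomials $x,y$ of degree less than $m$ with
$$Uv=\bigl(x(S^2)+Sy(S^2)\bigr)v.$$
By \eqref{SU}, $U$ commutes with $S^2$, and
$$F(S^2)v=U^2v=xUv+y(-SU-2P)v=(x^2-S^2y^2-2Py)v.$$
This is equation \eqref{Deq} modulo $q$. We define $\Phi=(q,x,y)$ in both charts.

\begin{proposition} The map $\Phi$ is well defined on $Z_M$ and respects the real structures, and $M$ realises $Z^{[m]}_\pi$.\end{proposition}
\begin{proof} Put $K_i=S_iU_i+P_i$ and $K=K_0$. Then $K_{k-2}=[A_-,A_+]$ and $K_{i-1}=-a_iK_ib_i$. With $s(\eta)=P+\eta x(\eta^2)+\eta^2y(\eta^2)$ we have
$$ KS=-SK,\qquad K^2=\prod_{i=1}^k(p_i^2-S^2),\qquad Kv=s(S)v.$$

{\em Condition (a).} Consider a closed path at $V_i$ which does not visit $V_{i-1}$. We claim that it lies in the algebra generated by $S_i$ and $U_i$. For $i=k-2$ this is clear. By \eqref{SU}, the elements of this algebra are $f(S_i)+g(S_i)U_i$, and
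$$a_i\bigl(f(S_i)+g(S_i)U_i\bigr)b_i=f(S_{i-1})(S_{i-1}-p_i)-g(S_{i-1})(U_{i-1}+P_i).$$
The claim follows by descending induction.

In the basis $S^lv$, the matrix $S$ is determined by $q$, and $U$ by $Uv$ and \eqref{SU}. This deals with paths at $V_0$. Any other closed path can be started at its vertex $V_i$ of lowest index. The traces $\tr S_i^l$ are polynomials in the coefficients of $q$, and $\tr S_i^lU_i=-P_i\tr S_i^{l-1}$ for $l\geq1$. Finally, $\tr U_{k-2}=0$ and $\tr U_{i-1}=-\tr (S_i-p_i)U_i-2mP_i$. This proves (a).

{\em Condition (b).} First let $m=1$. For generic $\eta\in\cx$ put $S_i=\diag(\eta,-\eta)$, $a_i=1$, $b_i=S_i-p_i$, and
$$ A_+=\begin{pmatrix}\alpha&1\\ \mu_+^2-\alpha^2&-\alpha\end{pmatrix},\qquad A_-=S_{k-2}-A_+,\qquad \alpha=\frac{\eta^2+\mu_+^2-\mu_-^2}{2\eta}.$$
The matrices $A_\pm+\mu_\pm$ have rank $1$ and trace $2\mu_\pm$. Factorising them as $a_\pm b_\pm$, we obtain a solution of \eqref{Dmm} which depends holomorphically on $\eta$.

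For general $m$ take the direct sum of these solutions for generic $\eta_1,\dots,\eta_m$, and a vector $v$ with arbitrary nonzero components $v_l^\pm$. The symplectic form of $\mathbf V$ vanishes on this family, because each summand depends on one variable. So does the form $\Omega$ of Lemma \ref{Nlemma}, because $z\mapsto -z$ acts on the points $(\eta_1,-\eta_1,\dots,\eta_m,-\eta_m)$ as a permutation. The blocks of $K$ are antidiagonal and invertible, so $s(\eta_l)=\kappa(\eta_l)v_l^-/v_l^+$ for a nonvanishing function $\kappa$. Hence the image of the family is open, and
$$\omega=\sum d\eta_l\wedge d\log(v_l^+/v_l^-)=\sum d\log s(\eta_l)\wedge d\eta_l.$$

{\em Transition functions.} On the dense set where $q(0)\neq0$, the class of $s$ modulo $q(\eta^2)$ determines $x$ and $y$, so it is enough to follow $s$. We have $\tilde S=\zeta^{-2}S$ and $\tilde K=\zeta^{-2k}K$. Since $K$ anticommutes with $S$, \eqref{Nn} gives
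$$\tilde K\tilde v=\zeta^{2m-1-2k}e^{cS/\zeta}s(S)v=\zeta^{-2k}e^{2cS/\zeta}s(S)\tilde v,$$
in agreement with \eqref{Dmodel}.

{\em Real structure.} By \eqref{flat} and the recursion for $K_i$, the real structure sends $S$ to $-S^\ast$ and $K$ to $(-1)^{k-1}K^\ast$. The number $wf(S)v$ is the coefficient of $\eta^{2m-1}$ in $f$ modulo $q(\eta^2)$, so $wf(-S)v=-wf(S)v$. Therefore
$$wKf(S)v=wf(-S)s(S)v=-ws(-S)f(S)v$$
for all $f$, that is, $wK=-ws(-S)$. Taking adjoints and using Lemma \ref{Nlemma}(i), we see that $s$ is sent to $(-1)^k\bar s$, where $\bar s$ has the conjugate coefficients. This agrees with \eqref{Dmodel}.
\end{proof}

\subsection{Type $A_{k-1}$}
Let $k\geq1$. Take $V_0,\dots,V_k$ of dimension $m$, with maps $a_i:V_i\to V_{i-1}$ and $b_i:V_{i-1}\to V_i$. The framing spaces are $V_0$ and $V_k$, and $N=N_m\times N_m$, with coordinates $(\beta_0,v_0)$ and $(\beta_k,v_k)$. The quotient $M$ is a bow variety \cite{Ch,NT}. Its complex equations are
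$$S_{i-1}=a_ib_i+p_i,\qquad S_i=b_ia_i+p_i,\qquad \beta_0=S_0,\qquad \beta_k=-S_k.$$
Put $a=a_1\cdots a_k$ and $b=b_k\cdots b_1$. These intertwine $S_0$ and $S_k$, and $ab=\prod(S_0-p_i)$. Let $q$ be the common characteristic polynomial of the $S_i$, and define $x$ and $y$ by
$$av_k=x(S_0)v_0,\qquad bv_0=y(S_k)v_k.$$
Then $xy\equiv\prod(z-p_i)$ modulo $q$, and \eqref{Nn} gives the transition functions \eqref{Amodel}.

Every closed path at $V_i$ is a polynomial in $S_i$, and a path from one end to the other is $f(S_0)a$ or $f(S_k)b$. This gives (a). For (b), take $S_i=\diag(z_1,\dots,z_m)$, $a_i=1$ and $b_i=S_i-p_i$. Then $x(z_l)=v_{k,l}/v_{0,l}$, the two copies of $\Omega$ cancel, and $\omega=\sum d\log x(z_l)\wedge dz_l$. Hence $M$ realises $Z^{[m]}_\pi$.

The real structure sends $(a,b)$ to $(b^\ast,(-1)^ka^\ast)$. Because $\beta_k=-S_k$, we have $w_kf(S_k)v_k=(-1)^{m-1}w_0f(S_0)v_0$ for every $f$. It follows that
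$$w_kb=(-1)^{m-1}w_0\,y(S_0),\qquad w_0a=(-1)^{m-1}w_k\,x(S_k).$$
By Lemma \ref{Nlemma}(i), the real structure of $Z_M$ is therefore $\sigma$ composed with $(x,y)\mapsto(-1)^{m-1}(x,y)$. The map $(x,y)\mapsto(-x,-y)$ is triholomorphic, being induced by $-1\in U(m)$ acting on one copy of $N_m$.

For $k=0$, the quotient of $N_m\times N_m$ by $U(m)$ is the monopole moduli space \cite{AH}, and the same formulae hold with $a=b=1$. This completes the proof of Theorem \ref{main} for ALF spaces.

\section{The ALE spaces: the obstruction}

We prove Theorem \ref{main}(iii). The coefficient $y_{m-1}$ of $z^{m-1}$ in $y(z)$ defines a holomorphic map from $Z^{[m]}_\pi$ to $\sO(l)$, where $l=d'-d(m-1)\leq0$. Suppose that a modification has a section with normal bundle $\sO(1)^{\oplus 2m}$, and choose two regular points $\zeta_0\neq\zeta_1$. By Kodaira's deformation theorem, the nearby sections with the same value at $\zeta_0$ sweep out an open subset of the fibre over $\zeta_1$. A section of $\sO(l)$ is determined by its value at $\zeta_0$, so $y_{m-1}$ is constant on this open set.

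On the other hand, on a subscheme consisting of distinct points $(x_a,y_a,z_a)$, this coefficient is equal to
$$\sum_a \frac{y_a}{\prod_{b\neq a}(z_a-z_b)}.$$
Since $y$ and $z$ are local coordinates at a generic point of $X_\lambda$, this is not constant on any open set, a contradiction.\hfill$\Box$

\section{The ALE spaces: complex structures\label{ALEc}}

For $m=1$ we take $M=X$. From now on $m\geq2$ and $d(m-1)<d'$. Define an integer $r\geq2$ by $2r-2=d(m-1)$. We use the inequality in the following form:
\begin{equation}\text{\em every element of $\sB$ of weight at most $2r-2$ lies in $\cx[\ft][z]$.}\label{star}\end{equation}

\subsection{A complete intersection}
Let $\dagger$ be the antilinear automorphism of $\cx[u_1,u_2]$ with $u_1^\dagger=u_2$ and $u_2^\dagger=-u_1$. It commutes with $SU(2)$. As $z$ spans the invariants of degree $d$, we can rescale it so that $z^\dagger=z$. For $f\in\cx[u_1,u_2]$, the component of degree $2r-2$ of its $\Gamma$-average is $\varphi(f)z^{m-1}$ for a number $\varphi(f)$. Put
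$$ I=\{f;\ \varphi(fg)=0\text{ for all }g\},\qquad R=\cx[u_1,u_2]/I=\bigoplus_{l=0}^{2r-2}R_l.$$
The ideal $I$ is invariant under $\Gamma$ and $\dagger$, and $\varphi$ gives perfect pairings between $R_l$ and $R_{2r-2-l}$.

\begin{lemma}
(i) $R^\Gamma$ has the basis $1,z,\dots,z^{m-1}$, and $z^{m-1}$ spans the socle of $R$.

(ii) $I$ is generated by a $2$-dimensional space $W$ of forms of degree $r$ without common factor, and $\Gamma$ acts trivially on $\Lambda^2W$.

(iii) $\Hom_\Gamma(W,R_l)=0$ for $l\neq r-1$.

(iv) There is a representation $V'$ of $\Gamma$, without invariant vectors, such that $R\oplus V'\simeq(\cx\Gamma)^{\oplus m}$.\label{R}
\end{lemma}
\begin{proof} Part (i) follows from \eqref{star} and $\varphi(z^{m-1})=1$. In particular, $I$ contains no nonzero invariant of degree at most $2r-2$.

A Gorenstein ideal of codimension two is a complete intersection. Hence $I=(f_1,f_2)$ with coprime forms satisfying $\deg f_1+\deg f_2=2r$. If $\deg f_1<r$, then $\Gamma$ preserves the line spanned by $f_1$, and $f_1f_1^\dagger$ is a nonzero invariant in $I$ of degree at most $2r-2$. Thus both degrees are equal to $r$. The socle is spanned by the Jacobian of $f_1,f_2$, and it is invariant. So $\Lambda^2W$ is trivial.

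Let $\theta:W\to R_l$ be equivariant, with $l\leq r-2$, so that $R_l$ is the space of all forms of degree $l$. Then $f_1\theta(f_2)-f_2\theta(f_1)$ is an invariant in $I$ of degree at most $2r-2$, and so it is zero. Since $f_1,f_2$ are coprime, $\theta=0$. The case $l\geq r$ follows from $R_l\simeq R_{2r-2-l}^\ast$ and $W\simeq W^\ast$.

The Koszul resolution of $R$ gives $(2-[\cx^2])[R]=2-[W]$ in the representation ring of $\Gamma$, while $(2-[\cx^2])[\cx\Gamma]=0$. By (i), the trivial representation does not occur in $m[\cx\Gamma]-[R]$. Let $\mathbf v$ and $\mathbf w$ be the vectors of multiplicities of the nontrivial irreducibles in $m[\cx\Gamma]-[R]$ and in $W$. By the McKay correspondence $C\mathbf v=\mathbf w$, where $C$ is the Cartan matrix of finite type. The entries of $C^{-1}$ are positive, so $\mathbf v\geq0$. This proves (iv).
\end{proof}

\subsection{The transverse Hilbert scheme as a quotient}
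Let $V=R\oplus V'$ and $G=\Aut_\Gamma(V)$. Let $T$ be the space of quadruples $(B_1,B_2,i,j)$, where $B=(B_1,B_2)$ is an equivariant map $\cx^2\otimes V\to V$, $i\in V^\Gamma$ and $j\in(V^\ast)^\Gamma$. It has the symplectic form $\omega=\tr(dB_1\wedge dB_2+di\wedge dj)$ and the moment map $\mu=[B_1,B_2]+ij$. The polynomials $\hat x,\hat y,\hat z$, evaluated on $B$, act on the $m$-dimensional space $V^\Gamma$. Let $T^\circ$ be the affine open set where
$$\Delta=\det(i,\hat zi,\dots,\hat z^{m-1}i)\neq0.$$
On $T^\circ$ we define $G$-invariant polynomials $q(z),x(z),y(z)$ by
\begin{equation} q(\hat z)i=0,\qquad \hat xi=x(\hat z)i,\qquad \hat yi=y(\hat z)i.\label{qxy}\end{equation}

\begin{lemma} Let $\lambda$ be regular. On $\mu^{-1}(\lambda)\cap T^\circ$ we have $j=0$, and $G$ acts freely with closed orbits. The formulae \eqref{qxy} identify the quotient symplectically with $(X_\lambda)^{[m]}_\pi$.\label{Hilb}
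\end{lemma}
\begin{proof} The quotient of $V$ by the submodule generated by $i$ is an $\sA_\lambda$-module without invariants, and hence zero. So $i$ generates $V$, the action is free, and all orbits are closed.

The quotient of the set of all points of $\mu^{-1}(\lambda)$ at which $i$ generates $V$ is a Nakajima quiver variety. It is smooth of dimension $2m$ \cite{N1} and connected \cite{CB1}. Its closed subset $j=0$ parametrises quotients of $\sA_\lambda e$, and the equivalence $V\mapsto V^\Gamma$ identifies this subset with the Hilbert scheme of $m$ points on $X_\lambda$. It has dimension $2m$, so it is the whole quiver variety. The condition $\Delta\neq0$ is transversality. A reduced subscheme corresponds to the direct sum of the modules belonging to its points, so the symplectic forms agree.
\end{proof}

\subsection{The slice at the fixed point}
Let $o\in\mu^{-1}(0)\cap T^\circ$ be the point where $B_a$ is multiplication by $u_a$ on $R$ and zero on $V'$, $i=1\in R$, and $j=0$. Grade $V$ by placing $V'$ in degree $r-1$, and let $\gamma_t\in G$ act by $t^l$ in degree $l$. The action
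$$t\cdot(B,i,j)=(t\gamma_t^{-1}B\gamma_t,\ \gamma_t^{-1}i,\ t^2j\gamma_t)$$
of $\cx^\ast$ fixes $o$ and preserves $\Delta$. It multiplies $\omega$ by $t^2$ and maps $\mu^{-1}(\lambda)$ to $\mu^{-1}(t^2\lambda)$. The subspace of $T$ of weight $1$ consists of the $(B,0,0)$ with $B$ preserving degrees. Put $H=\Aut_\Gamma(V')$ and write $\fg=\fh\oplus\fm$, where $\fm$ is the sum of the three other blocks with respect to $V=R\oplus V'$.

\begin{lemma} The orbit $G\cdot o$ is closed in $T^\circ$ and the stabiliser of $o$ is $H$. The symplectic $H$-module $E=\ker d\mu_o/\fg\cdot o$ has pure weight $1$.\label{E}
\end{lemma}
\begin{proof} An element of the stabiliser is the identity on $R$ and maps $V'$ into the common kernel $V'\oplus\cx z^{m-1}$ of the $B_a$. Since $V'$ has no invariants, the stabiliser is $H$.

The framed module $R$ is generated by $i$, and each of its nonzero submodules contains the invariant $z^{m-1}$. It is therefore stable, in the sense of King \cite{Ki}, for the character $\det|_{V^\Gamma}$ by which $\Delta$ transforms. The module $V'$ is a sum of simple modules without invariants. Thus $o$ is polystable, and its orbit is closed in $T^\circ$.

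The complex $\fg\to T\to\fg$ whose middle cohomology is $E$ splits into four blocks.
\begin{itemize}
\item On the block $V'\to V'$ the differentials vanish. It contributes $\Hom_\Gamma(\cx^2\otimes V',V')$, of weight $1$.
\item The block $R\to V'$ is obtained by applying $\Hom_\Gamma(\,\cdot\,,V')$ to the Koszul complex $R\to\cx^2\otimes R\to R$, whose middle homology is $W$. It contributes $\Hom_\Gamma(W,V')$, of weight $r-(r-1)=1$.
\item The block $V'\to R$ is dual to the previous one under $\omega$, so it also has weight $1$.
\item The block $R\to R$, which includes $i$ and $j$, gives the $\Gamma$-invariant tangent vectors to the Hilbert scheme of $\cx^2$ at $I$ \cite{N2}. Since $I/I^2=R\otimes W$, it contributes $\Hom_\Gamma(W,R)$. Here $\Hom_\Gamma(W,R_l)$ has weight $r-l$, and only $l=r-1$ occurs, by Lemma \ref{R}(iii).\qedhere
\end{itemize}
\end{proof}

Choose $H\times\cx^\ast$-invariant splittings $\ker d\mu_o=\fg\cdot o\oplus E$ and $T=\ker d\mu_o\oplus L$. Write $\mu=\mu_\fh+\mu_\fm$ and $\lambda=\lambda_\fh+\lambda_\fm$, and let $\mu_E:E\to\fh$ be the quadratic moment map. The differential $d\mu_o$ maps $L$ isomorphically onto $\fm$. By the implicit function theorem, the solutions of $\mu_\fm=\lambda_\fm$ in $o+E\oplus L$, near $o$ and for small $\lambda$, are exactly the points
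$$\phi(\nu,\lambda)=o+\nu+\ell(\nu,\lambda),\qquad \nu\in E,$$
for a holomorphic germ $\ell:E\times\ft\to L$. By uniqueness, $\ell$ is equivariant under $H\times\cx^\ast$. The weights on $E\times\ft$ are positive, so $\ell$ is a polynomial. Thus $\phi$ is defined, and satisfies $\mu_\fm\circ\phi=\lambda_\fm$, on all of $E\times\ft$. The function $\Delta\circ\phi$ has weight $0$ and is therefore a nonzero constant, so $\phi$ takes values in $T^\circ$.

Since $d\mu_o$ vanishes on $E$, every monomial of $\ell$ has weight at least $2$. Since $H$ fixes $o$, the function $\tau\mapsto\mu_\fh(o+\tau)$ is a quadratic form. Both it and $\omega$ have weight $2$, while any term involving $\ell$ would have weight at least $3$. Consequently
\begin{equation} \mu_\fh(\phi(\nu,\lambda))=\mu_E(\nu),\qquad \phi(\,\cdot\,,\lambda)^\ast\omega=\omega|_E.\label{phi}\end{equation}
In particular, $\phi(\,\cdot\,,\lambda)$ maps $\mu_E^{-1}(\lambda_\fh)$ into $\mu^{-1}(\lambda)\cap T^\circ$.

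\begin{proposition} For regular $\lambda$, the group $H$ acts freely on $\mu_E^{-1}(\lambda_\fh)$, and $\phi$ induces a symplectic isomorphism $\mu_E^{-1}(\lambda_\fh)/H\to(X_\lambda)^{[m]}_\pi$.\label{iso}
\end{proposition}
\begin{proof} Freeness and the statement about the forms follow from Lemma \ref{Hilb} and \eqref{phi}. It remains to prove bijectivity. Let $\Sigma=(o+E\oplus L)\cap T^\circ$. By Lemma \ref{E} and Luna's slice theorem \cite{Lu}, the map $\Sigma\git H\to T^\circ\git G$ is \'etale at the image of $o$. It is therefore a homeomorphism between analytic neighbourhoods of the images of $o$.

Suppose that $\nu,\nu'\in\mu_E^{-1}(\lambda_\fh)$ have the same image. Then $\phi(t\nu,t^2\lambda)$ and $\phi(t\nu',t^2\lambda)$ lie in one $G$-orbit. For small $t$ they have the same image in $\Sigma\git H$. Their $H$-orbits are closed, and hence equal. Projecting to $E$ gives $\nu'\in H\nu$.

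Now let $p\in\mu^{-1}(\lambda)\cap T^\circ$. We claim that $t\cdot p$ tends to $o$ in $T^\circ\git G$ as $t\to0$. Use the basis $\hat z^ai$, $0\leq a<m$, of $V^\Gamma$. By \cite{LP}, $\cx[T^\circ]^G$ is generated by the traces of closed paths in the McKay quiver, the components of $j$, and the matrix entries of homogeneous elements $f\in\cx\langle u_1,u_2\rangle^\Gamma$ acting on $V^\Gamma$. Functions of positive weight vanish at $o$ and tend to zero along $t\cdot p$. This applies to the traces and to the components of $j$.

If $f$ has degree $l$, then the coefficient of $\hat z^ai$ in $f\hat z^bi$ has weight $l+db-da$. Suppose that this is not positive. Then $fz^b\in\sB$ has weight at most $da\leq 2r-2$, and by \eqref{star} it is a polynomial in $z$ of degree at most $a$. Its coefficient of $z^a$ is zero if $l+db<da$, and is a constant independent of $\lambda$ if $l+db=da$. Since $j=0$ at $t\cdot p$ and at $o$, these points are $\sA$-modules, and the matrix entry has the same value at both. This proves the claim.

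The image of a neighbourhood of $o$ in $\Sigma$ is a neighbourhood of its image in $\Sigma\git H$, because the minimal vectors of an $H$-module map properly onto its quotient. Hence, for small $t$, there is a point $p'\in\Sigma$ close to $o$ with the same image in $T^\circ\git G$ as $t\cdot p$. The orbit of $t\cdot p$ is closed and of maximal dimension, so it contains $p'$. Thus $\mu(p')=t^2\lambda$, and $p'=\phi(\nu,t^2\lambda)$ with $\mu_E(\nu)=t^2\lambda_\fh$. It follows that $p$ lies in the orbit of $\phi(t^{-1}\nu,\lambda)$.
\end{proof}

\section{The ALE spaces: the metrics}

We first express $\sigma$ in terms of $E$. Define a nondegenerate $\Gamma$-invariant sesquilinear form $h$ on $V$ as follows. The summands $R$ and $V'$ are orthogonal, $h$ is a Hermitian inner product on $V'$, and
$$h(f,g)=\kappa\,\varphi(f^\dagger g)\quad\text{on }R,\qquad \kappa=\pm(\sqrt{-1})^{r-1}.$$
It pairs degree $l$ with degree $2r-2-l$, and $\overline{h(f,g)}=(-1)^{l-r+1}h(g,f)$ for $f$ of degree $l$. Define adjoints by $h(B^\ast f,g)=h(f,Bg)$, and put $J(B_1,B_2)=(B_2^\ast,-B_1^\ast)$.

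The map $J$ fixes the $B$-component of $o$. It preserves the subspace of $T$ of weight $1$, as well as its intersections with $\ker d\mu_o$ and $\fg\cdot o$. It therefore induces an antilinear map $J$ of $E$. This map commutes with the unitary subgroup $H_c$ of $H$, and satisfies $J^2=-1$ and $\omega(J\nu,J\nu')=\overline{\omega(\nu,\nu')}$.

\begin{lemma} The isomorphisms of Proposition \ref{iso} intertwine the map $(\nu,\lambda)\mapsto(J\nu,-\lambda^\ast)$ with $\sigma$.\label{real}\end{lemma}
\begin{proof} Let $B(\nu,\lambda)$ be the $B$-component of $\phi(\nu,\lambda)$, and put $\psi(\nu,\lambda)=(JB(\nu,\lambda),1,0)$. This map is antiholomorphic, $\psi(0,0)=o$, and $\psi(t\nu,t^2\lambda)=\bar t\cdot\psi(\nu,\lambda)$. Near the origin we can write, uniquely,
$$\psi(\nu,\lambda)=\exp(\xi)\cdot(o+\nu'+\ell')$$
with small $\xi\in\fm$, $\nu'\in E$ and $\ell'\in L$. The function $\nu'$ has weight $1$. It is therefore equal to its linear part, which is $J\nu$.

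Let $\lambda$ be regular and $\mu_E(\nu)=\lambda_\fh$. By homogeneity we may assume that $(\nu,\lambda)$ is small. Then $[B_1,B_2]=\lambda$ by Lemma \ref{Hilb}, so $\mu(\psi)=-\lambda^\ast$, and hence $o+\nu'+\ell'=\phi(J\nu,-\lambda^\ast)$. The module $JB$ is the conjugate dual of the module $B$. On simple modules this operation is the real structure of $Z$, and it commutes with direct sums. So it induces $\sigma$ on reduced subschemes, and by continuity on all of them.
\end{proof}

The Hermitian form
$$\|\nu\|^2=\omega(J\nu,\nu)=\tr(\nu_1^\ast\nu_1+\nu_2^\ast\nu_2)$$
on $E$ is nondegenerate and invariant under $H_c$ and $J$. The four blocks in the proof of Lemma \ref{E} are mutually orthogonal.

\begin{lemma} If $r$ is odd, then this form is positive definite for one choice of the sign of $\kappa$.\label{pos}\end{lemma}
\begin{proof} It is positive on the block $V'\to V'$.

An element $\theta\in\Hom_\Gamma(W,V')$ of the block $R\to V'$ is represented by $\nu_a(f)=\theta(\pr(u_af))$ for $f\in R_{r-1}$. Here $\pr$ is the orthogonal projection from forms of degree $r$ onto $W$, for the $SU(2)$-invariant inner product; it commutes with $\dagger$. Choose an $h$-orthogonal basis $g_\alpha$ of $R_{r-1}$ with $h(g_\alpha,g_\alpha)=\epsilon_\alpha=\pm1$. Then $\|\nu\|^2$ is the sum, over orthonormal components $\vartheta\in W^\ast$ of $\theta$, of
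$$Q(\vartheta)=\sum_{a,\alpha}\epsilon_\alpha\,|\vartheta(\pr(u_ag_\alpha))|^2.$$
For odd $r$, the $g_\alpha^\dagger$ form another such basis with the same signs, and $\dagger$ is a quaternionic structure on $W$. Hence $Q$ is a Hermitian form on a $2$-dimensional space which is invariant under a quaternionic structure. Such a form is definite or zero. Since changing the sign of $\kappa$ changes that of $Q$, we can arrange $Q\geq0$. By nondegeneracy our form is then positive on this block, and also on its image under $J$, the block $V'\to R$.

The last block is $\Hom_\Gamma(W,R_{r-1})$. It vanishes if $-1\in\Gamma$. Otherwise $\Gamma$ is cyclic of order $k\geq 2m-1$, $r=m$, and $W=\langle u_1^m,u_2^m\rangle$. The block then vanishes unless $k=2m-1$, when it has dimension $2$. In that case let $\nu_2=0$, and let $\nu_1$ send $u_1^{m-1}$ to $u_2^{m-1}$ and the other monomials to $0$. Then $d\mu_o(\nu)=0$ and
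$$\|\nu\|^2=\frac{h(u_2^{m-1},u_2^{m-1})}{h(u_1^{m-1},u_1^{m-1})}=(-1)^{m-1}=1,$$
so $\nu,J\nu$ is an orthonormal basis of the block.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Decompose $E=E_+\oplus E_-$ into orthogonal subspaces, invariant under $H_c$ and $J$, on which the Hermitian form is positive and negative definite. Let $\iota=\pm1$ on $E_\pm$. Then $\omega$ and $\iota J$ make $E$ a flat positive definite hyperk\"ahler vector space. Let $M$ be its hyperk\"ahler quotient by $H_c$ at the level $\lambda_\fh(\zeta)$.

By Proposition \ref{iso}, $H$ acts freely on the complex level set for each regular $\zeta$. Hence $H_c$ acts freely on the hyperk\"ahler level set, and $M$ is smooth and complete. For the same reason all points of this complex level set are stable, so the fibre of $Z_M$ over a regular $\zeta$ is $\mu_E^{-1}(\lambda_\fh(\zeta))/H$ \cite{Ki,N1}.

The coefficients of $q,x,y$, composed with $\phi$, are $H$-invariant polynomials on $E\times\ft$. They have the same weights as the corresponding coordinates on $Z^{[m]}_\pi$, and so they descend to $Z_M$ with the right transition functions. They satisfy the equations of $Z^{[m]}_\pi$ over regular $\zeta$, and by continuity everywhere. This defines $\Phi$, and $M$ realises $Z^{[m]}_\pi$ by Proposition \ref{iso}.

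The real structure of $Z_M$ is induced by $\iota J$, while $\sigma$ is induced by $J$, by Lemma \ref{real}. The map $\iota$ descends to a triholomorphic involution of $M$. By Lemma \ref{pos} we can take $\iota=1$ when $r=1+d(m-1)/2$ is odd. This fails only for even $m$ in types $A$ and $E_6$.
\end{proof}

\begin{remark} The proof of Lemma \ref{E} identifies $M$ with the Nakajima quiver variety of the Dynkin diagram of $\Gamma$ with framing $\mathbf w$ and dimension vector $\mathbf v=C^{-1}\mathbf w$, multiplied by a flat $\oR^4$ if $\Gamma$ is cyclic of order $2m-1$. For $m=2$ and $E_6$, $E_7$, $E_8$, the framing representation $W$ consists of binary forms of degree $4$, $5$, $7$, respectively.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} M.F. Atiyah and N.J. Hitchin, {\em The geometry and dynamics of magnetic monopoles}, Princeton University Press, 1988.

\bibitem{B1} R. Bielawski, {\em Hyperk\"ahler structures and group actions}, J. London Math. Soc. 55 (1997).

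\bibitem{B2} R. Bielawski, {\em Slices to sums of adjoint orbits, the Atiyah-Hitchin manifold, and Hilbert schemes of points}, Complex Manifolds 4 (2017); arXiv:1509.07764 (numbering as in the arXiv version).

\bibitem{B3} R. Bielawski, {\em Transverse Hilbert schemes, bi-Hamiltonian systems, and hyperk\"ahler geometry}, arXiv:2001.05669.

\bibitem{BF} R. Bielawski and L. Foscolo, {\em Hypertoric varieties, $W$-Hilbert schemes, and Coulomb branches}, arXiv:2304.08125.

\bibitem{CC} G. Chen and X. Chen, {\em Gravitational instantons with faster than quadratic curvature decay (II)}, J. Reine Angew. Math. 756 (2019); arXiv:1508.07908.

\bibitem{Ch} S.A. Cherkis, {\em Instantons on gravitons}, Comm. Math. Phys. 306 (2011).

\bibitem{CH} S.A. Cherkis and N.J. Hitchin, {\em Gravitational instantons of type $D_k$}, Comm. Math. Phys. 260 (2005).

\bibitem{CK} S.A. Cherkis and A. Kapustin, {\em Singular monopoles and gravitational instantons}, Comm. Math. Phys. 203 (1999).

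\bibitem{CGGS} A. Craw, S. Gammelgaard, \'A. Gyenge and B. Szendr\H{o}i, {\em Punctual Hilbert schemes for Kleinian singularities as quiver varieties}, Algebr. Geom. 8 (2021).

\bibitem{CB1} W. Crawley-Boevey, {\em Geometry of the moment map for representations of quivers}, Compositio Math. 126 (2001).

\bibitem{CB2} W. Crawley-Boevey, {\em Normality of Marsden-Weinstein reductions for representations of quivers}, Math. Ann. 325 (2003).

\bibitem{CBH} W. Crawley-Boevey and M.P. Holland, {\em Noncommutative deformations of Kleinian singularities}, Duke Math. J. 92 (1998).

\bibitem{Da} A.S. Dancer, {\em Dihedral singularities and gravitational instantons}, J. Geom. Phys. 12 (1993).

\bibitem{HKLR} N.J. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v{c}ek, {\em Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. 108 (1987).

\bibitem{Ja} C. Jackson, {\em Nilpotent slices and Hilbert schemes}, arXiv:math/0701909.

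\bibitem{Ka} A. Kapustin, {\em $D_n$ quivers from branes}, J. High Energy Phys. 12 (1998), 015.

\bibitem{Ki} A.D. King, {\em Moduli of representations of finite-dimensional algebras}, Quart. J. Math. 45 (1994).

\bibitem{Kr1} P.B. Kronheimer, {\em The construction of ALE spaces as hyper-K\"ahler quotients}, J. Differential Geom. 29 (1989).

\bibitem{Kr2} P.B. Kronheimer, {\em A Torelli-type theorem for gravitational instantons}, J. Differential Geom. 29 (1989).

\bibitem{LP} L. Le Bruyn and C. Procesi, {\em Semisimple representations of quivers}, Trans. Amer. Math. Soc. 317 (1990).

\bibitem{Lu} D. Luna, {\em Slices \'etales}, M\'em. Soc. Math. France 33 (1973).

\bibitem{Ma} C. Manolescu, {\em Nilpotent slices, Hilbert schemes, and the Jones polynomial}, Duke Math. J. 132 (2006).

\bibitem{Mi} V. Minerbe, {\em Rigidity for multi-Taub-NUT metrics}, J. Reine Angew. Math. 656 (2011).

\bibitem{N1} H. Nakajima, {\em Instantons on ALE spaces, quiver varieties, and Kac-Moody algebras}, Duke Math. J. 76 (1994).

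\bibitem{N2} H. Nakajima, {\em Lectures on Hilbert schemes of points on surfaces}, Amer. Math. Soc., 1999.

\bibitem{NT} H. Nakajima and Y. Takayama, {\em Cherkis bow varieties and Coulomb branches of quiver gauge theories of affine type $A$}, Selecta Math. 23 (2017).

\bibitem{SS} P. Seidel and I. Smith, {\em A link invariant from the symplectic geometry of nilpotent slices}, Duke Math. J. 134 (2006).

\bibitem{Ya} R. Yamagishi, {\em Symplectic resolutions of the Hilbert squares of ADE surface singularities}, arXiv:1709.05886.

\end{thebibliography}

\end{document}
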